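\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\fdem}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sq}[1]{\|#1\|_{\square}}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent{\it Proof. }}{\fdem}
\begin{document}

\begin{center}
{\large\bf A RENEWAL THEOREM FOR STATIONARY MIXING SEQUENCES\\[0.15cm]
IN THE CENTERED CASE: THE CRITICAL DIMENSION IS 4.}
\end{center}
\begin{center}
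Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\noindent{\bf Abstract.} {\small\it We study centered random walks in $\R^d$, $d\geq3$, with stationary and absolutely regular increments. In dimensions $3$ and $4$ we prove Spitzer's renewal theorem without any Markov or spectral assumption, under polynomial mixing and moment conditions with optimal exponents. In every dimension $d\geq5$ the corresponding statement is false, even for bounded nonarithmetic increments which mix faster than any polynomial. For Markov chains it is true in all dimensions $d\geq 3$, with the same optimal exponents.}

\section{Introduction}

Let $E$ be a standard Borel space, and let $(X_n)_{n\in\Z}$ be a stationary $E$-valued sequence with marginal law $\pi$, realized on $\Omega=E^\Z$ with its shift $T$. Given a measurable $\xi:E\to\R^d$, define $(S_n)_{n\in\Z}$ by $S_0=0$ and $S_n-S_{n-1}=\xi(X_n)$. We write $|\cdot|$ for the euclidean norm, and $\cF_{\leq k}$, $\cF_{\geq k}$ for the $\sigma$-fields generated by $(X_n)_{n\leq k}$ and $(X_n)_{n\geq k}$.

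{\it In all that follows, $d\geq3$ and $\pi(\xi)=0$.} For independent nonarithmetic increments with covariance $\Sigma$ and a moment of order $p>\max\{2,d-2\}$, the renewal theorem, which goes back to Spitzer \cite{spitzer}, states that for every continuous compactly supported $g$,
\begin{equation}\label{ren}
\lim_{|a|\to\infty}\langle\Sigma^{-1}a,a\rangle^{\frac{d-2}2}\sum_{n\geq1}\E\big[g(S_n-a)\big]=C_d\int g,
\qquad C_d=\frac{\Gamma(\frac{d-2}{2})}{2\pi^{d/2}\sqrt{\det\Sigma}}.
\end{equation}
See \cite{uchi1} for the borderline moments. Babillot \cite{bab} extended (\ref{ren}) to Markov random walks. Guibourg and Herv\'e \cite{gh} obtained it with almost optimal moments for three classes of strongly ergodic chains; see also \cite{uchi2,gh2}. The proofs in \cite{bab,gh} rest on a spectral gap and on the perturbation of an eigenvalue.

Both \cite[Sect.~2]{gh} and the conclusion of \cite{gh} look beyond these models, and it is natural to ask whether (\ref{ren}), like the central limit theorem, follows from weak dependence alone. Non-Markov renewal theorems exist in dimension one with positive drift \cite{berbee,lalley}. For (\ref{ren}) we know of no such result, even for general $m$-dependent sequences. The difficulty is that mixing makes two blocks almost independent only after a gap has been removed between them, and the sum over the gap cannot be neglected in a local statement. The usual remedy is an approximate Markov property, as in G\"otze and Hipp \cite{gotze}.

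We measure dependence by the coefficient of absolute regularity $\beta(n)$. It is the smallest number such that
\begin{equation}\label{dec}
\big|\E F(Y,Z)-\E F(Y,Z')\big|\leq\beta(n)
\end{equation}
whenever $0\leq F\leq1$, $Y$ is $\cF_{\leq0}$-measurable, $Z$ is $\cF_{\geq n}$-measurable, and $Z'$ is a copy of $Z$ independent of $Y$. We refer to the use of (\ref{dec}) as {\it decoupling}. The answer to the above question depends on the dimension. For bounded increments it reads as follows.

\medskip
\noindent{\it Let $\xi$ be bounded, centered and nonarithmetic, and let $\beta(n)=O(n^{-\gamma})$ with $\gamma>d-1$.\\[0.1cm]
\indent - If $d=3$ or $4$, then (\ref{ren}) holds.\\[0.1cm]
\indent - If $d\geq5$, then (\ref{ren}) holds when $(X_n)$ is a Markov chain. It fails in general, even if $\beta(n)=O(n^{-\gamma})$ for all $\gamma$.\\[0.1cm]
\indent - In no dimension can the threshold $d-1$ be lowered, even for Markov chains.}

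\medskip
Section~\ref{gene} contains the positive statement, for unbounded $\xi$. The procedure behind it is developed in Section~\ref{proc}. By stationarity, the renewal measure can be written as a mean number of intersections of two distant pieces of the path, one of them translated by $a$. We show that the displacement between the two pieces keeps an $L^2$ anti-concentration bound when both pieces are given. For $d\leq4$ this bound matches the $L^2$ size of the number of intersections. Markov models and the optimality of the exponents are treated in Section~\ref{markov}. For $d\geq5$ intersections are so rare that they can be strongly favored at almost no cost in mixing, which leads to the counterexample of Section~\ref{counter}.

We set $\hat\mu(t)=\int e^{i\langle t,x\rangle}\mu(dx)$ for measures and for functions, and $h_r=r^{-d}h(\cdot/r)$ for a Schwartz function $h$. We fix a real even Schwartz function $\chi$ with $0\leq\hat\chi\leq1$, $\hat\chi(t)=1$ for $|t|\leq1$ and $\hat\chi(t)=0$ for $|t|\geq2$. The dyadic integers are $1,2,4,\ldots$ The positive constants $C,c,\delta$ may change from line to line.

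\section{A general statement}\label{gene}

\noindent{\bf Hypothesis $\cM(p,\gamma)$.} {\it We have $\pi(|\xi|^p)<\infty$ and $\beta(n)=O(n^{-\gamma})$, where $p,\gamma\in(0,\infty)$ satisfy}
\begin{equation}\label{expo}
\frac{d-1}{\gamma}+\frac{d-2}{p}<1\qquad\mbox{\it and}\qquad\frac1\gamma+\frac2p<1.
\end{equation}
The second inequality is the classical one for the central limit theorem, where it is known to be sharp \cite{davydov,dmr}. It follows from the first if $d\geq4$. Note that $\gamma>d-1>d/2$.

For $t\in\R^d$, let $U(t)$ be the unitary operator on $L^2(\P)$ defined by $U(t)w=e^{i\langle t,S_1\rangle}\,w\circ T$. Then $U(t)^kw=e^{i\langle t,S_k\rangle}\,w\circ T^k$ for $k\in\Z$. Let $\cA$ be the symmetric set of those $t$ for which $U(t)$ has a nonzero fixed vector. We call $\xi$ {\it nonarithmetic} if $\cA=\{0\}$.

\begin{pro}\label{sigma}
Under $\cM(p,\gamma)$, the matrix $\Sigma=\lim_n\frac1n\E[S_nS_n^*]$ exists. It is positive definite if $0$ is isolated in $\cA$.
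\end{pro}
This standard fact is proved in Appendix~A.2. We denote by $\cN_n$ the centered Gaussian law with covariance $n\Sigma$, and also its density.

\begin{theo}\label{main}
Assume $\cM(p,\gamma)$, and that $0$ is isolated in $\cA$. Assume that either $d\in\{3,4\}$ or $(X_n)$ is a Markov chain. Let $g$ be a Schwartz function such that $\hat g$ has compact support containing no point of $\cA\setminus\{0\}$. Then, for all bounded measurable $\varphi,f:E\to\R$,
\begin{equation}\label{ren2}
\lim_{|a|\to\infty}\langle\Sigma^{-1}a,a\rangle^{\frac{d-2}2}\sum_{n\geq1}\E\big[\varphi(X_0)f(X_n)\,g(S_n-a)\big]=C_d\,\pi(\varphi)\,\pi(f)\int g.
\end{equation}
\end{theo}

\begin{cor}\label{coro}
Assume $\cM(p,\gamma)$, and that either $d\in\{3,4\}$ or $(X_n)$ is a Markov chain.\\
(i) If $\xi$ is nonarithmetic, then (\ref{ren2}) holds for every continuous compactly supported $g$, and for the indicator of every bounded Borel set with negligible boundary.\\
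(ii) If $\xi$ is $\Z^d$-valued and $\cA=2\pi\Z^d$, then (\ref{ren2}) holds along $a\in\Z^d$ for $g=1_{\{0\}}$, with $\int g$ replaced by $1$.
\end{cor}
\begin{proof}
(i) We may take $\varphi,f\geq0$. Choose a Schwartz function $g_0>0$ with $\hat g_0$ compactly supported. Apply Theorem~\ref{main} to each $g_0e^{i\langle t,\cdot\rangle}$, and use L\'evy's continuity theorem. (ii) Let $\hat g$ be the convolution of $1_{[-\pi,\pi]^d}$ with a smooth probability density supported in $(-\pi,\pi)^d$. Then $g=1_{\{0\}}$ on $\Z^d$ and $\int g=1$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.} After a dilation, $\hat g$ is supported in a symmetric compact set $K\subset\{|t|\leq1\}$ with $K\cap\cA\subset\{0\}$. We also assume $|\varphi|,|f|\leq1$. Set
$$e_k(a)=\E\big[\varphi(X_0)f(X_k)g(S_k-a)\big],\qquad e_k^\circ(a)=\pi(\varphi)\,\pi(f)\,\hat g(0)\,\cN_k(a).$$
For a sequence $u=(u_k)$, a dyadic $M$ and $M\leq n<4M$, put $[u]_{n,M}=M^{-2}\sum_{0\leq i,j<M}u_{n+i+j}$. If $u$ is nonnegative or summable, then
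\begin{equation}\label{partition}
\sum_{k\geq1}u_k=\sum_{M\ {\rm dyadic}}\ \sum_{n=M}^{4M-1}\omega_{n,M}\,[u]_{n,M},
\end{equation}
where $\omega_{n,M}$ equals $1,\frac34,\frac14$ on $[M,2M)$, $[2M,3M)$, $[3M,4M)$ respectively. Indeed, with $D_M(z)=M^{-1}\sum_{0\leq k<M}z^k$, we have
$$D_M^2\sum_n\omega_{n,M}z^n=\frac{z^MD_M^2-z^{2M}D_{2M}^2}{1-z},$$
and the sum over $M$ is $z/(1-z)$. The next two lemmas, which are uniform in $n\in[M,4M)$, are proved in Section~\ref{proc}.

\begin{lem}\label{long}
We have $\sup_a\big|[e(a)-e^\circ(a)]_{n,M}\big|=o(M^{-d/2})$ as $M\to\infty$.
\end{lem}
\begin{lem}\label{short}
For $M\leq|a|^2$, we have $M\big|[e(a)]_{n,M}\big|\leq C|a|^{2-d}\big(M|a|^{-2}+|a|^{-\delta}\big)$.
\end{lem}

Lemma~\ref{long}, used with $\varphi=f=1$ and some $g\geq0$ with $g(0)>0$, shows that $\sum_k\P(S_k\in\cdot)$ is uniformly bounded on unit cubes. So our series converge absolutely. Fix $\eps\in(0,1)$ and apply (\ref{partition}) to $e(a)-e^\circ(a)$. The terms with $M>\eps|a|^2$ contribute $o(|a|^{2-d})$ by Lemma~\ref{long}. The others contribute at most $(C\eps+o(1))|a|^{2-d}$, by Lemma~\ref{short} and $\cN_k(a)\leq C|a|^{-d}$. Finally, $\sum_k\cN_k(a)\sim C_d\langle\Sigma^{-1}a,a\rangle^{1-d/2}$ by a Riemann sum. \fdem

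\section{Conditioning procedure in mixing models}\label{proc}

We assume $\cM(p,\gamma)$ and that $\Sigma$ is positive definite, and we keep the above notation. The alternative ``$d\leq4$ or Markov'' is not used before Subsection~\ref{sub-long}. Set $s=(\gamma+1)p/(\gamma+p)$, so that $s>2$ by (\ref{expo}). We need the following classical estimates (Appendices~A.0 and A.1). For every $L>0$,
\begin{equation}\label{FN}
\E|S_n|^2\leq Cn,\qquad\P\big(\max_{k\leq n}|S_k|\geq x\big)\leq C_L\big((n/x^2)^L+nx^{-s}\big)\quad(x>0).
\end{equation}
Moreover, for some $\delta_0\in(0,\frac12)$, $S_n$ can be coupled with a variable $G_n$ of law $\cN_n$ so that
\begin{equation}\label{W1}
\E|S_n-G_n|\leq Cn^{1/2-\delta_0}.
\end{equation}

\subsection{The law of $S_n$ given the past and the future}

Let $\cO_n=\cF_{\leq0}\vee\cF_{\geq n}$, and let $\nu_n$ be the conditional law of $S_n$ given $\cO_n$. We set $Q_z=z+[0,1)^d$ for $z\in\Z^d$, and we write $\nn{\cdot}_q$ for the norm of $L^q(\P\otimes dx)$.

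\begin{pro}\label{bridge} $\ $\\
(i) If $1<q<1+2\gamma/d$, then $\E\sum_z\nu_n(Q_z)^q\leq Cn^{-d(q-1)/2}$.\\
(ii) If $h$ is a real Schwartz function with $\int h=0$, then $\nn{\nu_n*h_r}_1\leq C(r^{-\delta}+r/\sqrt n)$ for $r\geq1$.
\end{pro}

By a {\it test function} we mean a random continuous function $F:\R^d\to[0,1]$. We put
$$F^{[r]}(x)=\sup_{|y|\leq r}F(x+y),\qquad V_r(F)=\int F^{[2r]}(x)\,dx,\qquad\lambda F(x)=\int F(x+y)\,\lambda(dy).$$
Note that $\sup F\leq Cr^{-d}V_r(F)$. By a covering argument, $\int F^{[5r]}\leq CV_r(F)$.

\begin{lem}\label{weak}
Let $0<\kappa<2\gamma$. For all $n,r\geq1$ and every $\cO_n$-measurable test function $F$,
$$\E F(S_n)\leq Cn^{-d/2}\,\E V_r(F)+Cr^{-\kappa}.$$
\end{lem}
\begin{proof}
Choose $\tau,\theta\in(0,1)$ and an integer $J$ such that
$$\kappa':=\gamma(2-\tau)\geq(1+\theta)\kappa,\qquad d\theta\leq\tau,\qquad(d+1)\theta\leq2\delta_0,\qquad J\tau\geq\kappa'.$$
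We try $J$ gaps of length $l=\lceil r^{2-\tau}\rceil$ and use the first one whose sum is small. Given $m\geq0$ and $k\geq m+2Jl$, put $k_j=k-m-(2j+1)l$ and $Y_j=S_k-S_{k_j+l}$ for $0\leq j<J$. For $0\leq j\leq J$, let $B_j$ be the event that $|S_{k_i+l}-S_{k_i}|>r$ for all $i<j$. Then
\begin{equation}\label{gaps}
F(S_k)\leq1_{B_J}+\sum_{j<J}1_{B_j}F^{[r]}(S_{k_j}+Y_j).
\end{equation}
For $j<J$ the pair $(1_{B_j},Y_j)$ is $\cF_{\geq k_j+l}$-measurable. By Chebyshev's inequality and decoupling, $\P(B_j)\leq Cr^{-\tau}$ for $j\geq1$, and $\P(B_J)\leq(Cr^{-\tau})^J+J\beta(l)\leq Cr^{-\kappa'}$.

{\it First suppose that $F$ is $\cF_{\leq0}$-measurable.} Take $m=\lceil r^{2+2\theta}\rceil$, and decouple $(1_{B_j},Y_j)$ from $\cF_{\leq k_j}$ in (\ref{gaps}). The variable $Y_0$ has the law of $S_m$. We split the term $j=0$ according to whether $|S_m-G_m|\leq r$; by (\ref{W1}), this fails with probability at most $Cr^{\theta-2\delta_0}$. With $k_J:=k_0$ we obtain
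\begin{equation}\label{step}
\E F(S_k)\leq\sum_{j=0}^Jc_j\,\E F_j(S_{k_j})+Cr^{-\kappa'}.
\end{equation}
Here $c_0=1$ and $F_0=\cN_mF^{[2r]}$. For $j\geq1$, we have $0\leq c_j\leq Cr^{-d\theta}$ and $F_j=\lambda_jF^{[r]}$ for some nonrandom probability $\lambda_j$. All the $F_j$ are $\cF_{\leq0}$-measurable test functions. Since $\int\cN_m^{[4r]}\leq1+Cr^{-\theta}$,
\begin{equation}\label{step2}
\sum_jc_j\leq1+Cr^{-\theta},\qquad\sum_jc_jV_{2r}(F_j)\leq(1+Cr^{-\theta})V_r(F).
\end{equation}
Since $\sup\cN_m+r^{-d\theta-d}\leq Cm^{-d/2}$,
\begin{equation}\label{step3}
\sum_jc_j\sup F_j\leq Cm^{-d/2}V_r(F).
\end{equation}
One step uses at most $C_1r^{2+2\theta}$ units of time, where $C_1=2+4J$. Assume $k\geq2C_1r^{2+2\theta}$. Iterate (\ref{step}) at the scales $r,2r,4r,\ldots,R$, where $R$ is the last one with $k\geq2C_1R^{2+2\theta}$. Use (\ref{step2}) at each scale below $R$, and (\ref{step3}) at scale $R$. The product of the factors $1+C(2^ir)^{-\theta}$ is bounded, so
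\begin{equation}\label{oneside}
\E F(S_k)\leq Ck^{-d/2}\,\E V_r(F)+Cr^{-\kappa'}.
\end{equation}

{\it Now let $F$ be $\cO_n$-measurable}, with $r\leq r_*:=(n/3C_1)^{1/(2+2\theta)}$. By Markov's inequality we may replace $F$ by $0$ on $\{V_r(F)>n^{d/2}\}$. Use (\ref{gaps}) with $k=n$ and $m=0$, so that $k_j\geq2n/3$. In the $j$-th term, drop $1_{B_j}$, decouple $(Y_j,(X_i)_{i\geq n})$ from $\cF_{\leq k_j}$, freeze the independent copy, and apply (\ref{oneside}). This gives
$$\E F(S_n)\leq Cn^{-d/2}\,\E'V_r(F)+Cr^{-\kappa'},$$
where under $\E'$ the past and the future are independent. As $n^{-d/2}V_r(F)\leq1$, passing from $\E'$ to $\E$ costs $C\beta(n)\leq Cr^{-\kappa'}$.

If $1\leq r_*<r\leq\sqrt n$, use the result at $r_*$ and $r_*^{-\kappa'}\leq Cr^{-\kappa}$. If $r_*<1$ or $r>\sqrt n$, use $\sup F\leq Cr^{-d}V_r(F)$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{bridge}.} (i) For $u>0$, let $W$ be the union of the cubes $Q_z$ with $\nu_n(Q_z)>un^{-d/2}$, and let $\Theta(u)=\E\nu_n(W)$. The mean number of these cubes is at most $n^{d/2}\Theta(u)/u$. Lemma~\ref{weak} with $F=(1-{\rm dist}(\cdot,W))^+$ gives
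$$\Theta(u)\leq Cr^du^{-1}\Theta(u)+Cr^{-\kappa}.$$
For large $u$, the choice $Cr^d=u/2$ yields $\Theta(u)=O(u^{-\kappa/d})$. Taking $\kappa>d(q-1)$, we get
$$n^{d(q-1)/2}\,\E\sum_z\nu_n(Q_z)^q=(q-1)\int_0^\infty u^{q-2}\Theta(u)\,du\leq C.$$

(ii) We use Lindeberg's replacement method, and we may assume $r\leq\sqrt n/4$. We have $\nn{\nu_n*h_r}_1=\E F(S_n)$, where
$$F(y)=\int{\rm sign}(\nu_n*h_r)(x)\,h_r(x-y)\,dx.$$
This function is $\cO_n$-measurable, bounded by $C$, and $(C/r)$-Lipschitz. At a cost $Cr^{-1/2}$ we replace $S_n$ by $S_{n-\lceil r\rceil}$, decouple $\cF_{\geq n}$ and freeze it. So $F$ may be taken $\cF_{\leq0}$-measurable.

If $\tilde F$ is $\cF_{\leq0}$-measurable, bounded by $C$ and $(C/\sqrt m)$-Lipschitz, and if $k\geq m$, then
$$\big|\E\tilde F(S_k)-\E(\cN_m\tilde F)(S_{k-m})\big|\leq Cm^{-\delta}.$$
To see this, delete the first $\lceil\sqrt m\rceil$ of the last $m$ increments, decouple the remaining ones from $\cF_{\leq k-m}$, restore the deleted increments in the independent copy, and use (\ref{W1}). Apply this successively with $m_j=2^j\lceil r^2\rceil$ as long as time remains. This is allowed because $\cN_{m_0+\cdots+m_{j-1}}F$ is $(C/\sqrt{m_j})$-Lipschitz. The errors add up to $Cr^{-\delta}$. We end with a function $\cN_mF$ with $m\geq n/6$, and $|\cN_mF|\leq\int|\cN_m*h_r|\leq Cr/\sqrt m$ because $\int h=0$. \fdem

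We shall use Proposition~\ref{bridge} in the following forms. Fix $q\in(2,1+2\gamma/d)$. For a Schwartz function $h$ and $r\geq1$, Jensen's inequality gives $\int|\nu_n*h_r|^q\leq C\sum_z\nu_n(Q_z)^q$. Hence, by H\"older's inequality, for every measurable $D\subset\Omega\times\R^d$,
\begin{equation}\label{Lq}
\nn{\nu_n*h_r}_q\leq Cn^{-\frac{d(q-1)}{2q}},\qquad
\nn{1_D(\nu_n*h_r)}_2\leq Cn^{-\frac d4}\,\nn{1_D(\nu_n*h_r)}_1^{\frac{q-2}{2q-2}}.
\end{equation}
With $h=\chi$ and $r=1$, Plancherel's formula shows that
\begin{equation}\label{Phi}
\Phi_n(t):=\E|\hat\nu_n(t)|^2\quad\mbox{satisfies}\quad\int_K\Phi_n(t)\,dt\leq Cn^{-d/2}.
\end{equation}
Finally, put $\sq\mu=(\sum_z\mu(Q_z)^2)^{1/2}$. By Jensen's inequality, $\sq{\nu_n}^{2(q-1)}\leq\sum_z\nu_n(Q_z)^q$. Taking $q=1+1/\vartheta$, we get for every $\vartheta\in(\frac d{2\gamma},1)$ and every event $B$,
\begin{equation}\label{event}
\E\big[1_B\sq{\nu_n}^2\big]\leq C_\vartheta\,n^{-d/2}\,\P(B)^{1-\vartheta}.
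\end{equation}

\subsection{Twisted ergodic averages}

Let $A_N(t)=N^{-1}\sum_{0\leq k<N}U(t)^k$, and identify $f$ with $f(X_0)$. The next result is our substitute for a spectral gap.

\begin{pro}\label{twist}
There is $\eta\in(0,\frac14)$ such that, for $N\geq1$ and $t\in K\setminus\{0\}$,
$$v_N(t):=\max\big\{\|A_N(t)f\|_2,\|A_N(t)\varphi\|_2\big\}\leq C(N|t|^2)^{-\eta}.$$
\end{pro}
\begin{proof}
Put $a_N=\|A_N(t)f\|_2$. We claim that there is $\eps>0$ such that, for $t\in K$ and $N|t|^2$ large enough,
\begin{equation}\label{claim}
a_N\leq N^{-1/4}\qquad\mbox{or}\qquad\|(U(t)^N-I)A_N(t)f\|_2\geq\eps a_N.
\end{equation}
Since $A_{2N}=\frac12(I+U^N)A_N$, the parallelogram identity then gives
$$a_{2N}\leq\max\{N^{-1/4},(1-\eps^2/4)^{1/2}a_N\}.$$
This proves the bound for dyadic $N$. The general case follows from the subadditivity of $Na_N$ and the binary expansion of $N$. The same applies to $\varphi$.

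Suppose that (\ref{claim}) fails for $t_i\in K$ and $N_i$, with $t_i\to t$ and $N_i|t_i|^2\to\infty$. Write $U_i=U(t_i)$, and let $w_i$ be $A_{N_i}(t_i)f$ normalized in $L^2$. It depends on $X_0,\ldots,X_{N_i-1}$, and
$$|w_i|\leq N_i^{1/4},\qquad\|U_i^{N_i}w_i-w_i\|_2\leq\eps,\qquad\|U_i^kw_i-w_i\|_2\leq2kN_i^{-3/4}.$$
The variables $|w_i|$ and $|w_i|\circ T^{2N_i}$ are within $2\eps$ in $L^2$, and their covariance is at most $N_i^{1/2}\beta(N_i)\to0$. Hence $\||w_i|-1\|_2^2\leq2\,{\rm Var}|w_i|\leq4\eps^2+o(1)$. Let $u_i=w_i/|w_i|$, with $u_i=1$ where $w_i=0$. Since $u_i$ is bounded and $t_i\to t$, we have for each fixed $k$ and all large $i$,
$$\|U_i^{\pm N_i}u_i-u_i\|_2\leq7\eps,\qquad\|U(t)^ku_i-u_i\|_2\leq7\eps.$$

Fix $l$ with $\beta(l)\leq\eps$. Call a unimodular $\cF_{\geq0}$-measurable function $u$ {\it admissible} if it is within $7\eps$ of $U(t)^lu$, and within $7\eps$ of some unimodular $\cF_{\leq0}$-measurable function. For large $i$, $u_i$ is admissible, because $U_i^{-N_i}u_i$ is $\cF_{\leq0}$-measurable.

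If $u$ and $u'$ are admissible, then $(u\overline{u'})\circ T^l=U(t)^lu\cdot\overline{U(t)^lu'}$ is $\cF_{\geq l}$-measurable and lies within $28\eps$ of a unimodular $\cF_{\leq0}$-measurable function. Decoupling gives $|\E[u\overline{u'}]|\geq1-C\eps$. Thus, with an absolute constant $C$,
\begin{equation}\label{unique}
\min_{|\zeta|=1}\|u-\zeta u'\|_2\leq C\sqrt\eps.
\end{equation}

Suppose $t\neq0$. Apply (\ref{unique}) to a fixed admissible $u$ and to $u_i$, and let $i\to\infty$. We get $\|U(t)^ku-u\|_2\leq C\sqrt\eps$ for all $k\geq0$. For small $\eps$, the mean ergodic theorem gives a nonzero fixed vector of $U(t)$. This contradicts $t\notin\cA$.

Suppose $t=0$. Then the constant $1$ is admissible, so (\ref{unique}) gives $\|U_i^{N_i}1-1\|_2\leq C\sqrt\eps$. On the other hand, use Proposition~\ref{bridge}(ii) with $r=1/|t_i|$ and $\hat h=1$ on the unit sphere. It gives $\E[U_i^{N_i}1]=\E\hat\nu_{N_i}(t_i)\to0$, again a contradiction for small $\eps$.
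\end{proof}

\subsection{Proof of Lemma~\ref{long}}\label{sub-long}

Consider the weighted occupation measures
$$\ell^-=\frac1M\sum_{0\leq i<M}\varphi(X_{-i})\,\delta_{-S_{-i}},\qquad\ell^+=\frac1M\sum_{0\leq j<M}f(X_{n+j})\,\delta_{S_{n+j}-S_n},\qquad\ell=\ell^-*\ell^+.$$
Then $\ell^-$ is $\cF_{\leq0}$-measurable, $\ell^+$ is $\cF_{\geq n}$-measurable, and $\|\widehat{\ell^\pm}(t)\|_2\leq v_M(t)$. For a Schwartz function $u$, put
$$I(u)=\E\int u(x-a)\,(\ell*\nu_n)(dx)=(2\pi)^{-d}\int\hat u(-t)\,e^{-i\langle t,a\rangle}\,[c(t)]_{n,M}\,dt,$$
where $c_k(t)=\E[\varphi(X_0)f(X_k)e^{i\langle t,S_k\rangle}]$. By stationarity, $I(g)=[e(a)]_{n,M}$. Since $g=g*\chi_1$, we have for dyadic $R$,
\begin{equation}\label{LP}
g=g*\chi_R+\sum_{r=2,4,\ldots,R}g^{(r)},\qquad g^{(r)}=g*(\chi_{r/2}-\chi_r).
\end{equation}
The Fourier transform of $g^{(r)}$ is supported in $K_r=K\cap\{1/r\leq|t|\leq4/r\}$.

Fix $\eps\in(0,1)$ and take $R\in(\eps\sqrt M/2,\eps\sqrt M]$. Delete $\lfloor\sqrt k\rfloor$ increments at both ends of $S_k$, decouple, and use (\ref{W1}). This gives $c_k(t)=\pi(\varphi)\pi(f)\widehat{\cN_k}(t)+o(1)$, uniformly for $|t|\leq2/R$ and $M\leq k<6M$. Hence
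$$\big|I(g*\chi_R)-[e^\circ(a)]_{n,M}\big|\leq(C\eps+o(1))M^{-d/2}.$$
It remains to prove that, uniformly in $a$,
\begin{equation}\label{high}
|I(g-g*\chi_R)|\leq(C\eps^\delta+o(1))M^{-d/2}.
\end{equation}

\noindent{\it The Markov case.} Let $m=\lfloor n/2\rfloor$. Given $\cO_n$ and $X_m$, the variables $S_m$ and $S_n-S_m$ are independent, with laws $\nu_m$ and $\nu_{n-m}\circ T^m$. The latter depends only on $(X_m,X_n)$, so it can be decoupled from $\ell^-$. By the Cauchy--Schwarz inequality,
$$\big|[c(t)]_{n,M}\big|\leq\Phi_m(t)^{1/2}\big(v_M(t)^2\,\Phi_{n-m}(t)+\beta(m)\big)^{1/2}.$$
For $t\in K$ with $|t|\geq1/R$, we have $v_M(t)\leq C\eps^{2\eta}$. By (\ref{Phi}), the left side of (\ref{high}) is at most $C\eps^{2\eta}M^{-d/2}+CM^{-d/4-\gamma/2}$. This proves (\ref{high}), as $\gamma>d/2$.

\medskip
\noindent{\it The case $d\leq4$.} Let $h$ be a real even Schwartz function with $\hat h(0)=0$ and $\hat h=1$ on $\{1\leq|t|\leq4\}$. Then
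\begin{equation}\label{pair}
I(g^{(r)})=\E\int H_r(x)\,(\nu_n*h_r)(x)\,dx,\qquad H_r(x):=\int g^{(r)}(x+y-a)\,\ell(dy).
\end{equation}

\begin{lem}\label{inter}
For $d\leq4$ and dyadic $r\in[2,\sqrt M]$, we have $\nn{H_r}_2\leq CM^{-d/4}(r^2/M)^{(4-d)\eta}$.
\end{lem}
\begin{proof}
By Plancherel's formula and decoupling, $\nn{H_r}_2\leq C\|v_M^2\|_{L^2(K_r)}+C\beta(M)^{1/2}$. The last term is $O(1/M)$, which is enough. Let $\rho_k(t)=\E[f(X_0)f(X_k)e^{i\langle t,S_k\rangle}]$. Then
$$M\|A_M(t)f\|_2^2=\sum_{|k|<M}\Big(1-\frac{|k|}M\Big)\rho_k(t)\leq1+2\max_{m<M}\Big|\sum_{k=1}^m\rho_k(t)\Big|.$$
For $m\leq N$ and $t\in K_r$, conditioning on $\cO_N$ and using Proposition~\ref{twist} gives
$$\Big|\sum_{k=N}^{N+m-1}\rho_k(t)\Big|=m\,\Big|\E\big[f(X_0)\,\hat\nu_N(t)\,(A_m(t)f)\circ T^N\big]\Big|\leq CN(r^2/N)^\eta\,\Phi_N(t)^{1/2}.$$
Bound the terms $k<r^2$ by $1$, and cut the others into dyadic blocks. The same holds for $\varphi$, so by (\ref{Phi}),
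$$M\|v_M^2\|_{L^2(K_r)}\leq Cr^{2-d/2}+C\sum_{N\ {\rm dyadic},\ r^2\leq N\leq M}N^{1-d/4}(r^2/N)^\eta.$$
This is $O(1)$ if $d=4$, and $O(M^{1/4}(r^2/M)^\eta)$ if $d=3$.
\end{proof}

From (\ref{pair}), Lemma~\ref{inter}, (\ref{Lq}) and Proposition~\ref{bridge}(ii), we obtain
$$|I(g^{(r)})|\leq CM^{-d/2}\,(r^2/M)^{(4-d)\eta}\,\big(1/r+r/\sqrt M\big)^\delta.$$
If $d=3$, summing over $r\leq R$ gives (\ref{high}).

If $d=4$, the scales $1/\eps\leq r\leq R$ contribute at most $C\eps^\delta M^{-2}$. It remains to show that $I(g^{(r)})=o(M^{-2})$ for fixed $r$. Let $W_b$ be the $b$-neighborhood of the support of $\ell$. Then
$$\nn{H_r}_1\leq\big(\E\,{\rm vol}(W_b)\big)^{1/2}\nn{H_r}_2+\int_{|x|>b}|g^{(r)}|.$$
Since Brownian paths in $\R^4$ do not meet, $\E\,{\rm vol}(W_b)=o(M^2)$ for each $b$ (Appendix~A.3). As $\nn{H_r}_2\leq C/M$, it follows that $\nn{H_r}_1\to0$. By H\"older's inequality and (\ref{Lq}),
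$$|I(g^{(r)})|\leq\nn{H_r}_1^{1-2/q}\,\nn{H_r}_2^{2/q}\,\nn{\nu_n*h_r}_q=o(M^{-2}).\eqno\Box$$

\subsection{Proof of Lemma~\ref{short}}

Put $x=|a|$ and $P_M=\P(\max_{k\leq6M}|S_k|\geq x/16)$. The oscillation of $S$ on an interval of length at most $6M$ reaches $x/8$ with probability at most $P_M$. Let
$$\bar e_k=\E\big[|g(S_k-a)|\,;\,|S_k|\geq x/2\big],$$
so that $|e_k(a)|\leq\bar e_k+C_Lx^{-L}$ for every $L$. Clearly $[\bar e]_{n,M}\leq CP_M$. We claim that also
\begin{equation}\label{lld}
[\bar e]_{n,M}\leq C\Lambda_MM^{-d/2}P_M^{1-\vartheta}+CM^{-\gamma}\qquad\big(\tfrac d{2\gamma}<\vartheta<1\big),
\end{equation}
where $\Lambda_M=1$ in the Markov case, and $\Lambda_M=\log^2(2M)$ otherwise. We may assume $M\geq4$. Translations and reflections change $\sq\cdot$ by a bounded factor, and for positive measures
$$\int|g(y-a)|\,(\mu*\mu')(dy)\leq C\sq\mu\sq{\mu'}.$$

In the Markov case, cut $(0,k]$ into three almost equal intervals. If $|S_k|\geq x/2$, the increment over one of them has norm at least $x/6$. Condition on the path over that interval and on the states at the four endpoints. The two other increments become independent, and their laws are shifted copies of $\nu_m$ with $m\geq\lfloor k/3\rfloor$. Now (\ref{lld}) follows from (\ref{event}).

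Let $d\leq4$, and define $\ell^\pm$ with $\varphi=f=1$. Let $m=\lfloor n/2\rfloor$. If $|S_{n+j}-S_{-i}|\geq x/2$, then $S$ oscillates by at least $x/4$ on $[-M,m]$ or on $[m,n+M]$. The two cases are symmetric; let $B$ be the first event. Conditioning on $\cF_{\leq m}\vee\cF_{\geq n}$, we bound its contribution by
$$C\,\E\big[1_B\sq\ell^2\big]+C\,\E\big[1_B\sq{\nu_{n-m}\circ T^m}^2\big].$$
The second term is controlled by (\ref{event}). For the first, use $\sq\ell^2\leq(\ell*\check\ell)([-1,1]^d)$, where $\check\ell$ is the reflection of $\ell$. Decoupling gives
$$\E\big[1_B\sq\ell^2\big]\leq C\sq{\lambda^-}\sq{\lambda^+}+\beta(n-m),\qquad\lambda^-=\E[1_B\,\ell^-*\check\ell^-],\quad\lambda^+=\E[\ell^+*\check\ell^+].$$
For $-M<i\leq j\leq0$ we have
$$\sq{\P(B,\,S_j-S_i\in\cdot)}\leq C(1+j-i)^{-d/4}P_M^{1-\vartheta}.$$
This is trivial if $j-i\leq1$. Otherwise let $k=\lfloor(i+j)/2\rfloor$. On $B$, the oscillation reaches $x/8$ on $[-M,k]$ or on $[k,m]$. Condition on $\cF_{\leq k}\vee\cF_{\geq j}$ in the first case and on $\cF_{\leq i}\vee\cF_{\geq k}$ in the second, then use Minkowski's inequality and (\ref{event}). Summing over $i,j$ gives $\sq{\lambda^-}\leq CM^{-d/4}\log(2M)P_M^{1-\vartheta}$. Likewise $\sq{\lambda^+}\leq CM^{-d/4}\log(2M)$. This proves (\ref{lld}).

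Let $M_0=x^{p/(p+\gamma)}$. Then $M_0x^{-s}=M_0^{-\gamma}$, and the first inequality in (\ref{expo}) says exactly that $M_0^{1-\gamma}=x^{2-d-\delta_1}$ with $\delta_1>0$. For $M\leq M_0$, (\ref{FN}) gives $MP_M\leq CM_0^{1-\gamma}$, which proves the lemma in this range.

For $M_0\leq M\leq x^2$, use (\ref{lld}). The quantity $M^{1-d/2}(Mx^{-s})^{1-\vartheta}$ is monotone in $M$, and its values at the endpoints are
$$M_0^{1-\gamma+(\gamma\vartheta-d/2)}\qquad\mbox{and}\qquad x^{2-d-(s-2)(1-\vartheta)}.$$
Both are at most $x^{2-d-\delta}$ if $\vartheta$ is close to $d/(2\gamma)$. By (\ref{FN}) with $L$ large,
$$M[\bar e]_{n,M}\leq Cx^{2-d}\big(x^{-\delta}+\Lambda_MMx^{-2}\big).$$
This proves the lemma in the Markov case. For $d\leq4$ it proves it in the range $M\leq x^{2-\eps}$, for any fixed $\eps>0$.

It remains to remove the logarithm when $d\leq4$ and $x^{2-\eps}\leq M\leq x^2$. Put $\varpi=(M/x^2)^L+x^{2-s}$, so that $P_M\leq C\varpi$. Use (\ref{LP}) with $R\in(\sqrt M/2,\sqrt M]$. For $r\geq1$ we have $|g*\chi_r(y)|\leq Cr^{-d}(1+|y|/r)^{-2L-d}$. Hence $|I(g*\chi_R)|\leq CM^{-d/2}\varpi$.

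Let $D$ be the set of $(\omega,y)$ such that $|y|\leq x/4$ and $\ell$ is carried by the ball of radius $x/4$. On $D$ we have $|H_r|\leq Cx^{-d}(r/x)^{2L}$. So $D$ contributes at most $CM^{-d/2}\varpi$ to the sum over $r$ of (\ref{pair}). On the complement,
$$\nn{1_{D^c}(\nu_n*h_r)}_1\leq C\min\big\{\varpi,\ r^{-\delta}+r/\sqrt M\big\}.$$
Bound the minimum by the geometric mean, use (\ref{Lq}) and Lemma~\ref{inter}, and sum over $r$. We get $|I(g)|\leq CM^{-d/2}\varpi^{\delta_2}$, where $\delta_2>0$ does not depend on $L$ or $\eps$. Thus $M|I(g)|\leq Cx^{2-d}(x^2/M)\varpi^{\delta_2}$. It suffices to take $L\geq2/\delta_2$ and $\eps<(s-2)\delta_2$. \fdem

\section{Application to Markov models}\label{markov}

Let $(X_n)$ be a stationary Markov chain with kernel $Q$. By \cite{davydov},
$$\beta(n)=\int\sup_B|Q^n(x,B)-\pi(B)|\,\pi(dx).$$

\begin{cor}\label{cor-markov}
Assume $\cM(p,\gamma)$. Assume that there is no closed subgroup $H\neq\R^d$ and no bounded measurable $\theta:E\to\R^d$ such that $\xi(X_1)+\theta(X_1)-\theta(X_0)\in H$ almost surely. Then the conclusion of Corollary~\ref{coro}(i) holds, in every dimension $d\geq3$.
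\end{cor}
\begin{proof}
Suppose $U(t)w=w$ with $t\neq0$ and $w\neq0$. By ergodicity we may take $|w|=1$. If $w'$ depends on $X_{-m},\ldots,X_m$, then $U(t)^{m}w'$ is $\cF_{\geq0}$-measurable, $U(t)^{-m}w'$ is $\cF_{\leq0}$-measurable, and both are at distance $\|w-w'\|_2$ from $w$. So $w$ is measurable for both $\sigma$-fields, and $w=w(X_0)$ by the Markov property. Then $\theta=(\arg w)\,t/|t|^2$ and $H=\{y:\langle t,y\rangle\in2\pi\Z\}$ contradict the assumption.
\end{proof}

For a $v$-geometrically ergodic chain, $\cM(p,\gamma)$ reduces to $\pi(|\xi|^p)<\infty$ for some $p>\max\{2,d-2\}$. This is the exponent of \cite{gh}, where the pointwise bound $|\xi|^p\leq Cv$ is required. On the other hand, \cite{gh} allows more general initial laws and weights, and also treats chains which are not absolutely regular. Corollary~\ref{cor-markov} applies to polynomially ergodic chains, and its exponents cannot be improved.

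\begin{pro}\label{sharp}
Suppose $\frac1\gamma+\frac2p<1<\frac{d-1}\gamma+\frac{d-2}p$. There are a stationary Markov chain with $\beta(n)=O(n^{-\gamma})$ and a centered nonarithmetic $\xi\in L^p(\pi)$ such that
$$\limsup_{|a|\to\infty}|a|^{d-2}\sum_{n\geq1}\P(S_n=a)=\infty.$$
\end{pro}
\begin{proof}
Let $m_k=2^k$ and $q_k=ck^{-2}m_k^{-1-\gamma}$ for $k\geq1$, with $c$ small, and let $e$ be a unit vector. Concatenate i.i.d.\ cycles of increments. With probability $q_k$ for each sign, a cycle consists of $m_k$ zeros, then $m_k$ increments equal to $\pm m_k^{\gamma/p}e$, then $m_k$ zeros. Otherwise it is a single increment, uniform on $[-1,1]^d$. Let $X_n$ record the current cycle and the position in it, in the stationary regime.

The cycle length is aperiodic and has a moment of order $\gamma+1$. So the coupling time of two independent stationary copies of the renewal process has a moment of order $\gamma$ \cite{lindvall}, and $\beta(n)=O(n^{-\gamma})$. Since $\sum q_km_k^{1+\gamma}<\infty$, we have $\xi\in L^p(\pi)$. The relation $e^{i\langle t,\xi(X_1)\rangle}w(X_1)=w(X_0)$ with $|w|=1$, applied to two consecutive cycles of length one, forces $t=0$. So $\xi$ is nonarithmetic.

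Let $a_k=m_k^{1+\gamma/p}e$. Pairing the initial and the final zeros of a cycle gives $\sum_n\P(S_n=a_k)\geq cq_km_k^2$. Finally $|a_k|^{d-2}q_km_k^2\to\infty$, because $(d-2)(1+\gamma/p)+1-\gamma>0$.
\end{proof}

\section{A counterexample in dimension $d\geq5$}\label{counter}

In this section $B=[-1,1]^d$, $\mu$ is the uniform law on $B$, and the constants $C,c$ depend only on $d$ and $\chi$.

\begin{theo}\label{false}
Let $d\geq5$. There is a stationary, centered, nonarithmetic sequence of increments $(\xi_i)_{i\in\Z}$ with values in $B$, such that $\beta(n)=O(n^{-\gamma})$ for every $\gamma>0$ and
$$\limsup_{|a|\to\infty}|a|^{d-2}\sum_{n\geq1}\P(S_n\in a+B)=\infty.$$
\end{theo}

At a sparse sequence of scales, we favor the time intervals whose sum lies in some $a_k+B$. We use a perturbation with no low frequencies, so that a gap erases it. The perturbations are assembled as in a hard-core gas, a device known from the study of finitely dependent events \cite{shearer,scott}.

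\subsection{The construction}

Integers $w_k$ and vectors $a_k$ will be chosen inductively, with $w_k$ sufficiently large in terms of $k$ and of the earlier choices. Put $n_0=1$ and $n_k=w_k^{100k}$. We require $|a_k|\leq n_k$ and $n_{k-1}\leq\log w_k$.

Give the sites $i\in\Z$ i.i.d.\ integer labels $\zeta_i\geq1$ with $\P(\zeta_i>k)=1/n_k$. A {\it $k$-site} is a site with label $k$. A {\it $k$-run} is a maximal interval on which all labels are at most $k$. The increments at the $k$-sites are drawn at stage $k$, for $k=1,2,\ldots$

At stage $k$, write $w=w_k$, $n=n_k$, $a=a_k$, and set
$$r=w^6,\qquad\psi=1_B-1_B*\chi_r.$$
Then $\hat\psi(t)=0$ for $|t|\leq1/r$, and
$$|1_B*\chi_r(x)|\leq H(x):=Cr^{-d}(1+|x|/r)^{-d-1}.$$
An interval $I$ is {\it long} if $|I|\geq n$. With $S_I=\sum_{i\in I}\xi_i$, put
$$F_I=w\big(\psi(S_I-a)+\psi(S_I+a)\big),\qquad Z_V=\sum_{\mathcal I}\ \prod_{I\in\mathcal I}F_I,$$
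where $\mathcal I$ ranges over the families of disjoint long subintervals of $V$, including the empty family.

An interval $V$ with labels at most $k$ is {\it good} if $|V|\leq n\log^2n$ and any $w$ consecutive sites of $V$ include a $k$-site. Subintervals of good intervals are good. A given site lies in a $k$-run which is not good with probability at most $e^{-c\log^2n}$.

Let $\E_V$ and $\P_V$ denote integration of the increments at the $k$-sites of $V$ against independent copies of $\mu$. The other increments are frozen at arbitrary values in $B$.

\begin{lem}\label{gas}
Let $V$ be good and $w$ large.\\
(i) The supremum norms of the terms of $Z_V$ add up to at most $e^{C\log^3n}$.\\
(ii) If $I\subset V$ is long and $J$ is an interval with $|I\cap J|\geq w^{14}$, then $|\E_JF_I|\leq e^{-cw}$.\\
(iii) $\E_V|Z_V-1|\leq n^{-1/4}$.\\
(iv) Outside a set of $\P_V$-probability at most $e^{-w/3}$, we have $Z_V\geq0$, and $Z_V\geq w/2$ as soon as $S_I\in a+B$ for some long $I\subset V$.
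\end{lem}
\begin{proof}
(i) A family has at most $\log^2n$ members, and $|F_I|\leq Cw$.

(ii) The set $I\cap J$ contains $m\geq w^{13}$ $k$-sites, and
$$\|\psi*\mu^{*m}\|_\infty\leq C\int_{|t|\geq1/r}|\hat\mu|^m\leq Ce^{-cm/r^2}.$$

(iii) We have $\|\mu^{*m}\|_\infty\leq Cm^{-d/2}$ and $d\geq5$. So $\sum_I\E_V|F_I|\leq C|V|^2w(w/n)^{5/2}\leq n^{-1/4}/2$. By independence over disjoint intervals, $\E_V|Z_V-1|\leq\exp(\sum_I\E_V|F_I|)-1$.

(iv) Let $V=[1,v]$ and $\eta_I=w(H(S_I-a)+H(S_I+a))$, so that $F_I\geq w1_B(S_I-a)-\eta_I$. We first prove that
\begin{equation}\label{small}
\P_V\Big(\sum_{I\ {\rm long}}\eta_I>\tfrac14\Big)\leq e^{-w/3}.
\end{equation}
We use Khas'minskii's argument \cite{khas}. If the $Y_i\geq0$ are adapted to $(\mathcal G_i)$ and $\E[\sum_{j\geq i}Y_j\,|\,\mathcal G_i]\leq\theta$ for all $i$, then $\E(\sum Y_i)^m\leq m!\,\theta^m$. Hence $\P(\sum Y_i>w\theta)\leq2e^{-w/2}$.

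Put $G_j(x)=\sum_{j'=j}^v\E_VH(x+S_{j'}-S_j)$. Fix $j$ and $z$, and take $Y_i=G_j(z-S_i)$ for $0\leq i\leq v$. Since $\|H*\mu^{*m}\|_\infty\leq C(r^2+m)^{-d/2}$ and $V$ is good, we can use
$$\theta=Cw^2\sum_{m,m'\geq0}(r^2+m+m')^{-d/2}\leq Cw^2r^{4-d}\leq Cw^{-4}.$$
Here $d\geq5$ is essential. Bounded translations change $H$ by a bounded factor. A union bound over $j$ and over lattice points $z$ therefore shows that, with probability at least $1-n^Ce^{-w/2}$,
\begin{equation}\label{pot}
\sup_j\ \sup_{|z|\leq n^2}\ \sum_{i\leq b}G_j(z-S_i)\leq Cw^{-3}
\end{equation}
for all $b\leq v$.

Now fix $b$, and condition on increments up to time $b$ which satisfy (\ref{pot}) for this $b$. Take $Y_j=\sum_{i\leq b}H(S_j-S_i\pm a)$ for $b<j\leq v$. By (\ref{pot}) we can use $\theta=Cw^{-3}$. So $\sum_jY_j\leq Cw^{-2}$, except with probability $2e^{-w/2}$. Every long interval $(i,j]$ satisfies $i\leq b<j$ for some multiple $b$ of $n$. Thus $\sum_I\eta_I\leq Cw^{-1}\log^2n$ outside the exceptional sets, and (\ref{small}) follows.

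Assume that $\sum_I\eta_I\leq1/4$. Put $Z_j=Z_{[1,j]}$, $Z_0=1$ and $Z_j^*=\max_{i\leq j}Z_i$. We have
$$Z_j=Z_{j-1}+\sum_{0\leq i\leq j-n}F_{(i,j]}Z_i.$$
Suppose that $Z_0,\ldots,Z_{j-1}$ are positive. Summing the recursion from an index at which $Z_{j-1}^*$ is attained gives
$$Z_j\geq\tfrac34Z_{j-1}^*+w\sum_{0\leq i\leq j-n}1_B(S_j-S_i-a)\,Z_i.$$
By induction, $Z_j\geq\frac34Z_j^*\geq\frac34$ for all $j$. If $S_j-S_i\in a+B$ with $j-i\geq n$, then $Z_j\geq3w/4$, and so $Z_V\geq9w/16$.
\end{proof}

Set $D_V=Z_V^+/\E_VZ_V^+$ if $V$ is good, and $D_V=1$ otherwise. For good $V$, (i) and (ii) give $|\E_VZ_V-1|\leq e^{-cw}$, while (i) and (iv) give $\E_VZ_V^-\leq e^{-cw}$. Together with (iii), this yields
\begin{equation}\label{dens}
\E_V|D_V-Z_V|\leq e^{-cw},\qquad\E_V|D_V-1|\leq2n^{-1/4}.
\end{equation}

{\it At stage $k$, given the labels and the earlier stages, we draw the increments at the $k$-sites of each $k$-run $V$ from the law $D_V\,\P_V$, independently for different runs.}

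The resulting sequence is stationary. Each $D_V$ is invariant under a global change of sign. By induction, given the labels, the restrictions of $(\xi_i)$ to different $k$-runs are independent and have symmetric laws. In particular $\E\xi_0=0$.

\subsection{Proof of Theorem~\ref{false}}

\noindent{\it Choice of $a_k$.} Let $\tilde\P$ be the law obtained by performing stage $k$ with $D_V=1$. It does not involve $a_k$. Let $\mathcal G$ be the event that $[1,2n]$ lies in a good $k$-run, so that $\P(\mathcal G)\geq1/10$. Put
$$u(y)=\sum_{m=n}^{2n}\tilde\P(\mathcal G,\ S_m\in y+B).$$
The $(k-1)$-run through a given site has mean length at most $2n_{k-1}$. By the independence and symmetry just noted, $\tilde\E[1_{\mathcal G}|S_m|^2]\leq Cnn_{k-1}$ for $m\leq2n$. Hence $\int_{|y|\leq R}u\geq cn$ for some $R=C\sqrt{nn_{k-1}}\leq n$. Since $\int_{|y|\leq R}|y|^{2-d}dy=CR^2$, we can choose $a_k$ with
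$$|a_k|\leq n,\qquad|a_k|^{d-2}u(a_k)\geq c/n_{k-1}.$$
As $u\leq Cn(w/n)^{5/2}\leq1/n$, we have $|a_k|\to\infty$. By Lemma~\ref{gas}(iv) and $\E_VZ_V^+\leq2$,
$$|a_k|^{d-2}\sum_{m=n}^{2n}\P(S_m\in a_k+B)\geq\frac w4|a_k|^{d-2}\big(u(a_k)-2ne^{-w/3}\big)\geq\frac{c\,w_k}{n_{k-1}}-1\longrightarrow\infty.$$

\noindent{\it Mixing.} Given a large integer $l$, define $k$ by $w_k^{14}\leq l<w_{k+1}^{14}$. Let $J=[-2l,2l]$ and $J'=[-l,l]$. Let $J_j$ be $\{0\}$, $J'$ or $J$ according as $j<k$, $j=k$ or $j>k$. Modify stage $j$ by replacing each $j$-run $V$ with the components of $V\setminus J_j$, and by giving the $j$-sites of $J_j$ independent increments of law $\mu$. When all stages are modified, $(\xi_i)_{i<0}$ and $(\xi_i)_{i>0}$ are independent. We make the modifications in three steps, and bound their effect in total variation on the law of $(\xi_i)_{i\notin J}$.

(a) {\it The stages $j>k$.} Only the runs meeting $J$ are affected. If such a run is good, then by (\ref{dens}) its old and new densities are within $Cn_j^{-1/4}$ of $1$ in $L^1$. Coupling stage by stage, the cost is at most $Cl\sum_{j>k}n_j^{-1/4}\leq Cl^{-k}$. From now on, these stages use no increment from $J$ to produce those outside $J$.

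(b) {\it The stage $k$.} Suppose first that $l>n^2$. Except with probability $2e^{-\sqrt l}$, both components of $J\setminus J'$ contain a label larger than $k$. The runs meeting $J'$ then lie inside $J$, and nothing changes outside $J$.

Suppose next that $l\leq n^2$. The runs meeting $J'$ are all good, except with probability $Cle^{-c\log^2n}$. For such a run $V$, let $V^\pm$ be the components of $V\setminus J'$, possibly empty. Each term of $Z_V-Z_{V^-}Z_{V^+}$ contains a factor $F_I$ with $I$ meeting $J'$, and then $|I\cap J|\geq\min\{l,n\}\geq w^{14}$. The operation $\E_J$ factorizes over disjoint intervals. By Lemma~\ref{gas}(i)-(ii) and (\ref{dens}),
$$\E_V\big|\E_J(D_V-D_{V^-}D_{V^+})\big|\leq e^{-cw}.$$
In both cases the cost is at most $Ce^{-c\log^2l}$. From now on, the stages $j\geq k$ use no increment from $J'$ to produce those outside $J'$.

(c) {\it The stages $j<k$.} Except with probability $2e^{-\sqrt l}$, both $[-l,0)$ and $(0,l]$ contain a label at least $k$. Then nothing changes outside $J'$.

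Therefore $\beta(4l+2)\leq C(l^{-k}+e^{-c\log^2l})$. Since $k\to\infty$ with $l$, this is $O(l^{-\gamma})$ for every $\gamma$.

\medskip
\noindent{\it Nonarithmeticity.} Suppose that $U(t)$ has a nonzero fixed vector for some $t\neq0$. By ergodicity it has constant modulus. By approximation there is a unimodular function $u$ of $\xi_{-b},\ldots,\xi_b$ such that $|\E[\bar u\,U(t)^mu]|\geq1/2$ for all $m$. Take $m=w_k^2$ and let $k\to\infty$. With probability tending to one, $[-b,m+b]$ lies in a good $k$-run, and by (\ref{dens}) its density may be replaced by $1$. Integrating over the $k$-sites of $(b,m-b)$ gives
$$|\E[\bar u\,U(t)^mu]|\leq|\hat\mu(t)|^{w_k/2}+o(1)\longrightarrow0,$$
a contradiction. \fdem

\section{Conclusion}

Spitzer's renewal theorem follows from polynomial absolute regularity, moments and nonarithmeticity precisely in dimensions $3$ and $4$. In these dimensions it applies, for instance, to every centered nonarithmetic stationary $m$-dependent sequence with a moment of order $p>2$. It also applies to Birkhoff sums of observables which are measurable with respect to a weak Bernoulli partition, as soon as the assumptions of Corollary~\ref{coro} are met. No transfer operator is needed. From dimension $5$ on, no polynomial mixing rate guarantees even the order of magnitude $|a|^{2-d}$, while the Markov property restores the theorem under the optimal exponents (\ref{expo}).

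We have not treated the cases of equality in (\ref{expo}). We also do not know whether the sequence of Theorem~\ref{false} can be made exponentially mixing or finitely dependent.

\bigskip
\begin{center}
\bf APPENDIX A. Complements in the proof of Theorem~\ref{main}
\end{center}

\noindent{\bf A.0. Proof of (\ref{FN}).} The strong mixing coefficients are $O(\beta(n))$. Davydov's covariance inequality (see \cite[Ch.~1]{rio}) gives $\E[\xi(X_0)\xi(X_k)^*]=O(k^{-\gamma(1-2/p)})$, and $\gamma(1-2/p)>1$. Hence $\Sigma$ exists, $\frac1n\E[S_nS_n^*]=\Sigma+O(n^{-\delta})$, and any sum of $n$ distinct increments has second moment $O(n)$.

We next use Rio's Fuk--Nagaev inequality \cite[Th.~6.2 and (6.19)]{rio}. Consider a centered stationary real sequence with a moment of order $p>2$ and strong mixing coefficients $O(n^{-\gamma})$, $\gamma\geq1$. For $L\geq1$ and $x>0$, its partial sums satisfy
$$\P\big(\max_{k\leq n}|S_k|\geq4x\big)\leq4\Big(1+\frac{x^2}{L\sigma_n^2}\Big)^{-L/2}+C_L\,n\,x^{-(\gamma+1)p/(\gamma+p)},$$
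where $\sigma_n^2$ is the sum of the absolute covariances of all pairs among the first $n$ terms. Here $\sigma_n^2=O(n)$, and (\ref{FN}) follows coordinate by coordinate.

\medskip
\noindent{\bf A.1. Proof of (\ref{W1}).} By Kantorovich--Rubinstein duality, it suffices to compare $S_n/\sqrt n$ with $\cN_1$ on $1$-Lipschitz functions vanishing at $0$. Truncating at height $b\geq1$ and mollifying at scale $1/b$ costs $O(1/b)$. It leaves a function whose derivatives of orders $0$ to $3$ are $O(b^2)$.

Take $k=\lfloor n^{1/4}\rfloor$ blocks of a common length $m\sim n^{3/4}$, separated by gaps of length $\lceil\sqrt n\rceil$, and omit the $O(n^{3/4})$ remaining terms. The omission costs $O(b^2n^{-1/8})$. Making the blocks independent costs $O(b^2k\beta(\lceil\sqrt n\rceil))=O(b^2n^{-1/4})$. By (\ref{FN}), $S_m/\sqrt m$ is bounded in $L^{s'}$ for $2<s'<\min\{s,3\}$. So Lindeberg's replacement of the blocks by Gaussian vectors costs $O(b^2k^{1-s'/2})$. The resulting covariance is $\Sigma+O(n^{-\delta})$. The total error is $O(1/b+b^2n^{-\delta})$, and we take $b=n^{\delta/3}$.

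\medskip
\noindent{\bf A.2. Proof of Proposition~\ref{sigma}.} The existence of $\Sigma$ was seen in A.0. Suppose $\langle\Sigma t,t\rangle=0$ with $t\neq0$, and put $Y_k=\langle t,\xi(X_k)\rangle$. Choose $b\in(1,2]$ with $\gamma(1/b-1/p)>1$. By Davydov's inequality and duality, $u=\sum_{k\geq1}\E[Y_k|\cF_{\leq0}]$ converges in $L^b$. As in Gordin's method \cite{gordin}, the variables $\Delta_k=Y_k+u\circ T^k-u\circ T^{k-1}$ are stationary martingale differences. By Burkholder's inequality,
$$\sqrt n\,\E|\Delta_1|\leq\E\Big(\sum_{k=1}^n\Delta_k^2\Big)^{1/2}\leq C\Big\|\sum_{k=1}^n\Delta_k\Big\|_b=o(\sqrt n).$$
So $\Delta_1=0$. Then $e^{i\lambda u}$ is fixed by $U(\lambda t)$ for all $\lambda\in\R$, and $0$ is not isolated in $\cA$.

\medskip
\noindent{\bf A.3. The volume of $W_b$ in dimension 4.} The invariance principle holds for $(S_k)$: finite-dimensional convergence follows from (\ref{W1}) and decoupling, and tightness from (\ref{FN}). The two paths defining $\ell^-$ and $\ell^+$ are independent up to an error $\beta(M)$. After division by $\sqrt M$, they converge to independent Brownian motions $b^-,b^+$ on $[0,1]$ with covariance $\Sigma$.

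Independent Brownian paths in $\R^4$ with distinct starting points almost surely do not meet \cite{dek}. By Fubini's theorem, the compact set $b^-([0,1])+b^+([0,1])$ is therefore almost surely negligible. So the volume $V_\eps$ of its closed $\eps$-neighborhood tends to $0$ with $\eps$. This volume is an upper semicontinuous function of the two paths. Moreover $M^{-2}{\rm vol}(W_b)\leq C_b$, since $\ell$ has at most $M^2$ atoms. Hence, for every $\eps>0$,
$$\limsup_{M\to\infty}\ \sup_{M\leq n<4M}M^{-2}\,\E\,{\rm vol}(W_b)\leq\E\min\{C_b,V_\eps\},$$
and the right side tends to $0$ with $\eps$.

\end{document}
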